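\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\let\eps=\varepsilon
\let\phi=\varphi
\def\PP{\mathbb P}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cR{\mathcal R}

\begin{document}
\title[Four edges on $k+1$ vertices]{Four edges on $k+1$ vertices in uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F^{(k)}_r$ be the $k$-uniform hypergraph with $k+1$ vertices and $r$ edges. The three edge theorem of Reiher, R\"odl, and Schacht states that, in hypergraphs which are uniformly dense with respect to $(k-2)$-sets, the density threshold for containing $F^{(k)}_3$ is $2^{1-k}$. For four edges they gave a construction of density $2^{2-k}$ and raised the question whether it is optimal. The case $k=3$ is the tetrahedron problem of Erd\H os and S\'os, which was solved recently.

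We show that for all large $k$ the threshold for four edges is less than $2^{3-k}$. So the construction is optimal up to a factor smaller than two, and the threshold has order $2^{-k}$. The proof uses entropy to reduce the problem to a bounded number of coordinates of a palette, where a telescoping argument applies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The three edge theorem}
Erd\H os and S\'os~\cite{ES} proposed to study Tur\'an problems in hypergraphs whose edges are spread evenly. We work with the following version for $k$-uniform hypergraphs, due to Reiher, R\"odl, and Schacht~\cite{RRS}.

\begin{dfn}
A $k$-uniform hypergraph on a set $V$ is \emph{$(d,\eta,k-2)$-dense} if, whenever a $(k-2)$-uniform hypergraph on $V$ has $N$ cliques of order $k$, at least $dN-\eta|V|^k$ of these cliques are edges of the former hypergraph. We write $\pi_{k-2}(F)$ for the supremum of all $d$ such that for every $\eta>0$ there are arbitrarily large $(d,\eta,k-2)$-dense hypergraphs without a copy of~$F$.
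\end{dfn}

Let $F_r^{(k)}$ denote the $k$-uniform hypergraph with $k+1$ vertices and $r$ edges. The main result of~\cite{RRS} is the following.

\begin{thm}[Reiher, R\"odl \& Schacht]\label{thm:three}
If $k\ge2$, then $\pi_{k-2}(F_3^{(k)})=2^{1-k}$.
\end{thm}

The case $k=2$ is the density form of Mantel's theorem, and the case $k=3$ had been proved by Glebov, Kr\'al', and Volec~\cite{GKV}.

\subsection{Four edges}
It was also shown in~\cite[Fact~8.3]{RRS} that
\begin{equation}\label{eq:lower}
 \pi_{k-2}(F_r^{(k)})\ge 2^{r-k-2}\qquad\text{for }3\le r\le k+1,
\end{equation}
and the question was raised there whether this is sharp. For $k=3$ and $r=4$ the bound goes back to R\"odl~\cite{Ro}. Its sharpness in this case was established in 2026 by Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKL} and by Buci\'c~\cite{Bu}, in both papers with computer assistance. For four edges and growing $k$, the upper bounds in the literature that we know of are those for the ordinary Tur\'an density, which have order $1/k$. We determine the threshold up to a factor smaller than two.

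\begin{thm}\label{thm:main}
For all sufficiently large $k$ we have
\[
 2^{2-k}\le\pi_{k-2}(F_4^{(k)})\le 1.95\cdot2^{2-k}.
\]
In particular, $\pi_{k-2}(F_4^{(k)})=\Theta(2^{-k})$.
\end{thm}

Thus four times the density in Theorem~\ref{thm:three} already forces a fourth edge. No constant multiple forces a fifth one (see Fact~\ref{fact:five}). We have not been able to remove the factor $1.95$, so the question whether $\pi_{k-2}(F_4^{(k)})=2^{2-k}$ remains open for $k\ge4$. We do obtain the constant of~\eqref{eq:lower} asymptotically for a natural class of constructions (see Proposition~\ref{prop:even}).

\subsection*{Organisation}
In Section~\ref{sec:pal} we translate Theorem~\ref{thm:main} into a statement about palettes. In Section~\ref{sec:towards} this statement is reduced to a ``window lemma'' and a ``weight lemma''. The window lemma is prepared in Sections~\ref{sec:alt} and~\ref{sec:del} and proved in Section~\ref{sec:win}. The weight lemma is proved in Section~\ref{sec:weight}, which can be read directly after Section~\ref{sec:towards}. Section~\ref{sec:conc} contains concluding remarks.

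\section{Reduction to palettes}\label{sec:pal}

A \emph{palette} is a set $P\subseteq C^k$, where $C$ is a finite set of colours. Its density is $|P|/|C|^k$. A $k$-uniform hypergraph is \emph{$P$-colourable} if one can order its vertices and find a colouring $\gamma$ of its $(k-1)$-sets such that every edge $e=\{v_1<\dots<v_k\}$ satisfies
\[
 \bigl(\gamma(e\setminus\{v_1\}),\dots,\gamma(e\setminus\{v_k\})\bigr)\in P.
\]
We use the following result~\cite[Theorem~1.4]{LSWZ}, whose case $k=3$ is due to Lamaison~\cite{La}.

\begin{thm}[Lin, Sun, Wang \& Zhou]\label{thm:pal}
For $k\ge3$ and every $k$-uniform hypergraph $F$, the number $\pi_{k-2}(F)$ is the supremum of the densities of the palettes $P$ for which $F$ is not $P$-colourable.
\end{thm}

An \emph{$r$-clique} in $P$ consists of indices $i_1<\dots<i_r$ in $[k+1]$ and \emph{rows} $x^1,\dots,x^r\in P$, not necessarily distinct, with
\begin{equation}\label{eq:clique}
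 x^s_{i_t-1}=x^t_{i_s}\qquad\text{whenever }s<t.
\end{equation}
Consider the edges $[k+1]\setminus\{i_s\}$. For $s<t$, the intersection of the $s$-th and the $t$-th edge arises from the former by deleting its $(i_t-1)$-st vertex, and from the latter by deleting its $i_s$-th vertex. Hence $F_r^{(k)}$ is $P$-colourable if and only if $P$ has an $r$-clique.

Splitting each colour into two affects neither the density nor the existence of cliques, so we always assume that $|C|$ is even. The \emph{weight} of a set $U\subseteq C^m$ is
\[
 w(U)=|U|\,(2/|C|)^m.
\]
The weight of a projection, or of a fibre, is taken in the coordinates that remain. A \emph{half-set} is a set $T\subseteq C$ of weight $1$, and we write $\overline T=C\setminus T$. By~\eqref{eq:lower} and Theorem~\ref{thm:pal}, it suffices to prove the following.

\begin{prop}\label{prop:main}
If $k$ is sufficiently large, then every palette $P\subseteq C^k$ without a $4$-clique satisfies $w(P)\le7.8$.
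\end{prop}

\section{Towards the proof of Proposition~\ref{prop:main}}\label{sec:towards}

The palette behind~\eqref{eq:lower} for $r=4$ is
\begin{equation}\label{eq:example}
 \{x\in\{0,1\}^k\colon x_i\ne x_{i+1}\text{ for all }i\le k-2\}.
\end{equation}
Its members alternate between two half-sets, in one of two phases, except at one coordinate. We shall show that every palette without a $4$-clique essentially behaves in this way outside a bounded set $E$ of coordinates. A long alternating stretch can then supply one or two of the indices of a clique, and this restricts what can happen on $E$. The next definition records these restrictions.

Let $E$ be a finite set of integers and let $g\notin E$ be another integer, which marks the alternating stretch. It splits $E$ into a \emph{left side} and a \emph{right side}. For $u\in E$, let $u'$ be the integer next to $u$ in the direction of $g$, and let $u^\circ$ be the other integer next to $u$. For distinct $u,v\in E$ put
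\[
 c(u,v)=\begin{cases}
 v^\circ&\text{if $u$ is on the same side as $v$ and further from $g$,}\\
 v&\text{otherwise.}\end{cases}
\]
Fix a half-set $S$. Its colours have \emph{sign} $+1$, and the other colours have sign $-1$. Let $W$ be the formal disjoint union of two sets $W^+,W^-\subseteq C^E$. The members of $W^\pm$ have \emph{phase} $\phi(y)=\pm1$. The \emph{label} of $y\in W$ at $u\in E$ is
\[
 t_u(y)=\begin{cases}\phantom{-}\phi(y)\operatorname{sgn}(y_u)&\text{if }u<g,\\
 -\phi(y)\operatorname{sgn}(y_u)&\text{if }u>g.\end{cases}
\]
Two pairs $(u,y),(v,z)\in E\times W$ with $u\ne v$ are \emph{adjacent} if $c(u,v),c(v,u)\in E$ and $y_{c(u,v)}=z_{c(v,u)}$. Finally, let $A_u^\pm=\{y_u\colon y\in W^\pm\}$, and call $u$ \emph{wide} if $w(A_u^+)>1$ or $w(A_u^-)>1$.

\begin{dfn}
These data form a \emph{window} if the following hold.
\begin{enumerate}
\item[(W0)] If $u$ is wide, then $u'\in E$. Moreover $u^\circ\in E$, unless $u$ is the outermost coordinate of its side.
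\item[(W1)] If $(u,y)$ and $(v,z)$ are adjacent, then the function $(t_u,t_v)$ on $W$ omits at least one of the two values $\pm(\phi(y),\phi(z))$.
\item[(W2)] If $(u_1,y^1),(u_2,y^2),(u_3,y^3)$ are pairwise adjacent and $y^1,y^2,y^3$ have the same phase, then $t_{u_1}=t_{u_2}=t_{u_3}$ holds nowhere on $W$.
\end{enumerate}
\end{dfn}

\begin{thm}[Window lemma]\label{thm:window}
Given $\eps>0$, let $k$ be sufficiently large. For every palette $P\subseteq C^k$ without a $4$-clique there is a window with
\[
 w(P)\le(1+\eps)\bigl(w(W^+)+w(W^-)\bigr)+\eps.
\]
\end{thm}

\begin{thm}[Weight lemma]\label{thm:weight}
Every window satisfies $w(W^+)+w(W^-)\le7.77$.
\end{thm}

Proposition~\ref{prop:main} follows from these two results with $\eps=10^{-3}$.

\section{The alternation lemma}\label{sec:alt}

We first pass to a class of objects that is closed under deleting coordinates. A \emph{system} is a set $Q\subseteq(C^4)^n$. The elements $j\in[n]$ are its \emph{blocks}, and for $x\in Q$ we write $x_j=(x_{j,1},\dots,x_{j,4})$. A \emph{tetrad} in $Q$ consists of blocks $j_1<j_2<j_3<j_4$, integers
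\[
 q_1\in\{0,1,2,3\},\qquad q_2,q_3\in\{1,2,3\},\qquad q_4\in\{1,2,3,4\},
\]
and rows $x^1,\dots,x^4\in Q$ such that
\begin{equation}\label{eq:tetrad}
 x^s_{j_t,q_t}=x^t_{j_s,q_s+1}\qquad\text{whenever }s<t.
\end{equation}
To find a tetrad we shall choose the six common values in~\eqref{eq:tetrad} first. This prescribes three coordinates of each row, in three different blocks.

A system without tetrads is \emph{free}. Subsets of a free system, and its projections to sets of blocks, are free. If $P\subseteq C^k$ has no $4$-clique, then its projection to the first $4\lfloor k/4\rfloor$ coordinates is free, because~\eqref{eq:tetrad} becomes~\eqref{eq:clique} with $i_s=4(j_s-1)+q_s+1$.

For a half-set $T$ let $B(T)=T\times\overline T\times T\times\overline T$. This box has weight $1$. The aim of this section is the following result.

\begin{lemma}[Alternation lemma]\label{lem:alt}
Given $\eps>0$, let $n$ be sufficiently large and let $Q\subseteq(C^4)^n$ be free. Then there are a half-set $S$ and $T_1,\dots,T_n\in\{S,\overline S\}$ such that the sets
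\begin{align*}
 Q^+&=\{x\in Q\colon x_j\notin B(T_j)\text{ for at most $\eps n$ blocks }j\},\\
 Q^-&=\{x\in Q\colon x_j\notin B(\overline{T_j})\text{ for at most $\eps n$ blocks }j\}
\end{align*}
satisfy $w(Q\setminus(Q^+\cup Q^-))\le1/n$.
\end{lemma}

\subsection{Entropy}
Asymptotic notation refers to a sequence of systems with $n\to\infty$, along which $C$ may vary arbitrarily. ``Almost all blocks'' means all but $o(n)$ of them. Logarithms are natural.

For a random element $Y$ of $C^m$, let $h(Y)$ be its Shannon entropy minus $m\log(|C|/2)$, and normalise conditional entropies in the same way. Then $h$ is subadditive and obeys the chain rule. We have $h(Y)\le m\log2$, and $h(Y)=\log w(U)$ if $Y$ is uniform on $U$. Conditioning on whether $Y\in U$ shows that for bounded $m$
\begin{equation}\label{eq:ent}
 \PP(Y\notin U)=o(1)\quad\Longrightarrow\quad e^{h(Y)}\le w(U)+o(1).
\end{equation}

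\begin{dfn}\label{dfn:fit}
A random element $Y$ of a system \emph{fits} a sequence $(T_j)_{j\in[n]}$ of half-sets if $\sum_j\PP(Y_j\notin B(T_j))=o(n)$, and $h(Y_I)\ge-o(n)$ for some set $I$ consisting of almost all blocks.
\end{dfn}

Suppose that $h(Y_I)\ge-o(n)$. For a coordinate $a\in I\times[4]$ let $f_a$ be the density of $Y_a$ with respect to the measure $w$ on $C$. Since $\int f_a\log f_a\,dw=-h(Y_a)$ and $x\log x\ge-1/e$, for large $n$ and every $K>1$ we have
\begin{equation}\label{eq:ui}
 \sum_{a\in I\times[4]}\int_{f_a>K}f_a\,dw\le\frac{3n}{\log K}.
\end{equation}
Consequently $\sum_a w(Z_a)=o(n)$ implies $\sum_a\PP(Y_a\in Z_a)=o(n)$. Define the \emph{distance} of two half-sets $T,T'$ to be $w(T\setminus T')$. It follows that fitting is preserved if we change the sets $T_j$ so that almost all of them move by distance $o(1)$.

\begin{lemma}\label{lem:cover}
Suppose that some random element $Y$ of $Q$ fits $(T_j)$. Let $\cM$ be a family of disjoint sets of at most four blocks each. Then for all but $o(n)$ sets $M\in\cM$, the projection $Q_M$ contains all but weight $o(1)$ of the box $B_M=\prod_{j\in M}B(T_j)$. The error terms depend only on those in Definition~\ref{dfn:fit}.
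\end{lemma}

\begin{proof}
After discarding $o(n)$ members and adding singletons, we may assume that $\cM$ partitions $I$. By Markov's inequality and~\eqref{eq:ent}, all but $o(n)$ members satisfy
\[
 e^{h(Y_M)}\le w(Q_M\cap B_M)+o(1)\le1+o(1).
\]
The remaining ones have $h(Y_M)\le16\log2$. Since $\sum_Mh(Y_M)\ge-o(n)$, it follows that $h(Y_M)\ge-o(1)$ for all but $o(n)$ members.
\end{proof}

The next proof begins with the pinning argument of Montanari~\cite{Mo} and of Raghavendra and Tan~\cite{RT}.

\begin{lemma}\label{lem:fit}
Every free system $Q$ with $w(Q)\ge1/n$ has a random element that fits some sequence of half-sets.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $Q$, let $\sigma$ be a random permutation of $[n]$, and let $e_t$ be the average of $h(X_{\sigma(t+1)}\mid X_{\sigma(1)},\dots,X_{\sigma(t)})$ over $\sigma$. Then $3\ge e_0\ge\dots\ge e_{n-1}$ and $\sum_te_t\ge-\log n$. With $m=\lfloor\sqrt n\rfloor$ this gives $e_{m+2}\ge-1$, so $e_t-e_{t+2}\le8/m$ for some $t\le m$.

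Condition on the values of $t$ random blocks. Call the resulting random element $Y$ and the set of the other blocks $I$. The expected average, over triples in $I$, of
\[
 h(Y_i)+h(Y_j)+h(Y_l)-h(Y_i,Y_j,Y_l)
\]
is $2e_t-e_{t+1}-e_{t+2}=o(1)$. Also $h(Y_I)\le3n$, while its expectation is at least $-\log n-3m$. By Markov's inequality we can fix an outcome for which the average is $o(1)$ and $h(Y_I)\ge-o(n)$. Pinsker's inequality now shows that, for all but $o(n^3)$ triples of blocks, the joint distribution is within total variation distance $o(1)$ of the product of the three marginals. Call these triples \emph{good}.

We claim that for each $q\in[3]$
\begin{equation}\label{eq:overlap}
 \sum_{j\in I}\int\min(f_{j,q},f_{j,q+1})\,dw=o(n).
\end{equation}
Otherwise, by~\eqref{eq:ui}, there is a constant $K$ such that along a subsequence the functions $u_j=\min(f_{j,q},f_{j,q+1},K)$ have average integral bounded away from zero. Apply Jensen's inequality to the fourth power of their average. It shows that a positive proportion of the quadruples satisfy $\int u_{j_1}u_{j_2}u_{j_3}u_{j_4}\,dw\ge\gamma$, for some constant $\gamma>0$. Take such a quadruple of distinct blocks all of whose triples are good, and put $q_1=\dots=q_4=q$. Choose the six colours in~\eqref{eq:tetrad} independently, with density proportional to $u_{j_1}u_{j_2}u_{j_3}u_{j_4}$. This density is at most $K^3/\gamma$ times each of $f_{j_s,q}$ and $f_{j_s,q+1}$. So each row can be found in the support of $Y$ with probability $1-o(1)$. We obtain a tetrad, which proves~\eqref{eq:overlap}.

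Put $U_{j,q}=\{f_{j,q}>f_{j,q+1}\}$ and $a_{j,p}=e^{h(Y_{j,p})}$. The following statements hold for almost all $j$. By~\eqref{eq:overlap}, with probability $1-o(1)$ we have $Y_{j,q}\in U_{j,q}$ and $Y_{j,q+1}\notin U_{j,q}$ for all $q\in[3]$. Thus~\eqref{eq:ent} gives
\[
 a_{j,q}\le w(U_{j,q})+o(1),\qquad a_{j,q+1}\le2-w(U_{j,q})+o(1).
\]
So $a_{j,1}a_{j,2}$ and $a_{j,3}a_{j,4}$ are at most $1+o(1)$. As $h(Y_I)\ge-o(n)$, both products are in fact $1+o(1)$. Hence all $a_{j,p}$ and all $w(U_{j,q})$ are $1+o(1)$. Applying~\eqref{eq:ent} to $Y_{j,2}$ and $Y_{j,3}$ once more, we see that $U_{j,2}\setminus U_{j,1}$ and $U_{j,3}\setminus U_{j,2}$ have weight at least $1-o(1)$. Therefore $U_{j,1}$, $C\setminus U_{j,2}$, and $U_{j,3}$ differ by weight $o(1)$ from one half-set $T_j$. By~\eqref{eq:ui}, $Y$ fits $(T_j)$.
\end{proof}

\subsection{Two phases}
It remains to compare the sequences that arise in this way.

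\begin{proof}[Proof of Lemma~\ref{lem:alt}]
Consider a sequence of counterexamples $Q$. Then $w(Q)>1/n$, so some random element of $Q$ fits a sequence $(T_j)$. Let $(T'_j)$ be any sequence fitted by a random element of $Q$, possibly the same one.

Fix $\xi\in(0,1/2]$. Given blocks $j_1<\dots<j_4$, assign to each $s\in[4]$ a number $q_s\in\{1,2\}$ and one of the two boxes $\prod_jB(T_j)$ and $\prod_jB(T'_j)$. The quadruple is \emph{dangerous} if this can be done so that, for all $s<t$, the factor $(j_t,q_t)$ of the box of $s$ and the factor $(j_s,q_s+1)$ of the box of $t$ intersect in weight at least $\xi$. Then
\begin{equation}\label{eq:danger}
 \text{every family of disjoint dangerous quadruples has size }o(n).
\end{equation}
Indeed, otherwise Lemma~\ref{lem:cover} yields a dangerous quadruple on which $Q$ covers all but weight $o(1)$ of both boxes. Choose the six colours uniformly from the six intersections. Each row fails to exist with probability $\xi^{-3}o(1)$, so there is a tetrad. We use~\eqref{eq:danger} three times.

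First, four blocks whose sets $T_j$ have pairwise distances at least $\xi$ are dangerous, as we see by taking $q_s=1$ and the first box throughout. So three balls of radius $\xi$ contain almost all $T_j$. Letting $\xi$ tend to zero slowly, we find a half-set $S$ and at least $n/4$ \emph{central} blocks $j$ for which $T_j$ has distance $o(1)$ from $S$.

Second, take two central blocks and two other blocks at which $T'_j$ has distance at least $2\xi$ from both $S$ and $\overline S$. Assign the second box to the central pair and the first box to the other pair. The four intersections between the two pairs have weight at least $2\xi-o(1)$, whatever the numbers $q_s$ are. Within a pair, changing $q_t$ at the later block complements one of the two factors, so we can make their intersection have weight at least $1/2$. Thus the quadruple is dangerous. By~\eqref{eq:danger}, almost all $T'_j$ have distance $o(1)$ from $S$ or from $\overline S$. This applies to $(T_j)$ as well, so we may assume that all $T_j$ and all $T'_j$ belong to $\{S,\overline S\}$.

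Third, define $Q^\pm$ from $(T_j)$. Since $Q$ is a counterexample, Lemma~\ref{lem:fit} allows us to take for $(T'_j)$ a sequence fitted by a random element of $Q\setminus(Q^+\cup Q^-)$. Let $d_j\in\{0,1\}$ indicate that $T'_j\ne T_j$, and let $\omega_j\in\{0,1\}$ indicate that $T_j\ne S$. By the definition of $Q^\pm$, each value of $d_j$ occurs at least $\eps n-o(n)$ times. Take two blocks of each kind, and let $b_s\in\{0,1\}$ indicate that $s$ receives the second box. The two factors belonging to $s<t$ coincide if and only if
\[
 (q_s+\omega_{j_s})+(q_t+\omega_{j_t})+b_sd_{j_t}+b_td_{j_s}
\]
is odd. This condition is symmetric in $s$ and $t$. It holds for all six pairs if the triples $(d_{j_s},q_s+\omega_{j_s},b_s)$ are $(0,1,0)$, $(0,0,1)$, $(1,0,0)$, and $(1,0,1)$ modulo $2$. So all these quadruples are dangerous, contrary to~\eqref{eq:danger}.
\end{proof}

\section{The deletion lemma}\label{sec:del}

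We now show that all but boundedly many blocks contribute almost nothing to the weight of a free system.

\begin{lemma}[Deletion lemma]\label{lem:del}
For every $\eps>0$ there is an $m$ with the following property. For every free system $Q$ there are a subset $Q'$ with $w(Q\setminus Q')\le\eps$ and a set $U$ of at most $m$ blocks, such that every fibre of the projection of $Q'$ to $U$ has weight at most $1+\eps$. In particular, the weights of free systems are bounded by an absolute constant.
\end{lemma}

\begin{proof}
It suffices to prove the following statement.
\begin{enumerate}
\item[$(*)$] If $n$ is large and $Q\subseteq(C^4)^n$ is free, then there are $Q'\subseteq Q$ with $w(Q\setminus Q')\le17/n$ and a set $J$ of $\lceil n/200\rceil$ blocks, such that every fibre of the projection of $Q'$ to $[n]\setminus J$ has weight at most $1+5n^{-1/3}$.
\end{enumerate}
Indeed, we can apply $(*)$ repeatedly to the resulting projections until at most $m$ blocks remain. The numbers $n_t>m$ of blocks to which it is applied decrease geometrically. For large $m$ the product of the factors $1+5n_t^{-1/3}$ is at most $1+\eps$, and the weight discarded from $Q$ is at most $(1+\eps)\sum_t17/n_t\le\eps$.

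To prove $(*)$, apply Lemma~\ref{lem:alt} with a parameter that tends to zero slowly. We may assume that $I=\{j\colon T_j=S\}$ has size at least $n/2$. For a coordinate $a$ let $A_a^+$ be the set of colours $z$ for which the fibre of $Q^+$ over $x_a=z$ has weight at least $n^{-2}$. For such a colour, a uniform element of
\[
 R(a,z)=\{x\in Q^+\colon x_a=z\}
\]
fits $(T_j)$, uniformly in $a$ and $z$: outside the block of $a$ it has $h\ge-2\log n-3\log2$. Define $A_a^-$ from $Q^-$ in the same way, and put
\[
 Q'=\Bigl(Q^+\cap\prod_aA_a^+\Bigr)\cup\Bigl(Q^-\cap\prod_aA_a^-\Bigr).
\]
Then $w(Q\setminus Q')\le1/n+2\cdot4n\cdot2n^{-2}=17/n$.

Two blocks $j<j'$ in $I$ form a \emph{$(p,p')$-edge} if $A^+_{j,p}\cap A^+_{j',p'}$ contains a colour $z$. We associate with it the number $q=p-1$ at $j$ and the number $q=p'$ at $j'$. The equation~\eqref{eq:tetrad} between these two blocks then holds whenever their rows come from $R((j',p'),z)$ and $R((j,p),z)$, respectively. Call $(2,1)$-edges and $(4,3)$-edges \emph{odd}, and call $(1,2)$-edges and $(3,4)$-edges \emph{even}. This is the parity of both associated numbers.

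Let $L\subseteq I$ have size at least $n/18$, and split it into three consecutive parts $L_1<L_2<L_3$ of almost equal size. We claim that there cannot simultaneously be matchings of size at least $|L|/24$ of odd edges in $L_1$, of even edges in $L_2$, and of odd edges in $L_3$.

Suppose that there are. If at least half of the even edges are $(1,2)$-edges, we use these and the matching in $L_3$. Otherwise we use the $(3,4)$-edges and the matching in $L_1$. In either case, an edge from each of the two matchings gives four numbers $q_s$ that are admissible for a tetrad. By Lemma~\ref{lem:cover}, the two sets $R$ of any edge cover all but weight $o(1)$ of $B(S)\times B(S)$ on all but $o(n)$ edges of the other matching. So we can choose an edge from each matching for which this holds in both directions. For the four equations~\eqref{eq:tetrad} between the two edges we have $q_t\equiv q_s+1\pmod2$, so both coordinates correspond to the same factor $S$ or $\overline S$. Choose these four colours independently and uniformly from the respective factors. With probability $1-o(1)$ all four rows exist in their sets $R$. This tetrad proves the claim.

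By deleting a maximal matching from one of the three parts, we obtain a set $L'\subseteq L$ with $|L'|\ge|L|/4-1$ which spans no odd edge, or spans no even edge. Let $\delta=n^{-1/3}$, and call a block $j$ \emph{lopsided} if $w(A^+_{j,p})>1+\delta$ for some $p$. Choose $L''\subseteq L'$ of size at least $|L|/9$ in which either all blocks or no blocks are lopsided. We assert that
\begin{equation}\label{eq:tele}
 \prod_{a\in J\times[4]}w(A_a^+)\le1+5\delta\qquad\text{for all $J\subseteq L''$ with }|J|\ge n/200.
\end{equation}
For consecutive blocks $j<j'$ of $J$, and both missing types $(p,p')$, pair the coordinate $(j,p)$ with $(j',p')$. Only two coordinates of the first block and two of the last block remain unpaired. Paired coordinates have disjoint sets $A_a^+$. So each pair contributes at most $1$ to the product, and at most $1-\delta^2$ if one of its weights exceeds $1+\delta$. If no block is lopsided, the product is at most $(1+\delta)^4$. If all are, it is at most $16(1-\delta^2)^{|J|-2}\le1$. This proves~\eqref{eq:tele}.

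Apply this to $L=I$, and then apply the same argument for $Q^-$ inside the resulting set. At least $n/162$ blocks remain, and we let $J$ consist of $\lceil n/200\rceil$ of them. Then~\eqref{eq:tele} holds for both signs. No member of $Q^+$ agrees with a member of $Q^-$ on $[n]\setminus J$, and $(*)$ follows.
\end{proof}

\section{The window lemma}\label{sec:win}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Fix $\eps\in(0,1)$ and consider a sequence of palettes $P\subseteq C^k$ without $4$-cliques, where $k\to\infty$. Divide $[k]$ into $n=\lfloor k/4\rfloor$ blocks, followed by at most three leftover coordinates. By Lemma~\ref{lem:del} there is an absolute constant $\Omega\ge8$ such that all free systems have weight at most $\Omega/8$. Applying this to fibres, we get
\begin{equation}\label{eq:fibre}
 w(\{x\in P\colon x_U\in Z\})\le\Omega\,w(Z)
\end{equation}
for every set $U$ of blocks and every $Z\subseteq(C^4)^U$. In particular $w(P)\le\Omega$.

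Lemma~\ref{lem:alt} gives a half-set $S$, sets $T_j\in\{S,\overline S\}$, and subsets $P^+,P^-$ that cover all but weight $o(1)$ of $P$. Every $x\in P^+$ satisfies $x_j\in B(T_j)$ for almost all $j$, and every $x\in P^-$ satisfies $x_j\in B(\overline{T_j})$ for almost all $j$.

\subsection*{Step 1: Regular blocks}
A block $j$ is \emph{$\eta$-regular} if for each $\alpha\in\{+,-\}$ there is a half-set $T$ with $w(\{x\in P^\alpha\colon x_j\notin B(T)\})\le\eta$. We claim that for every $\eta\in(0,1)$ there is an $L(\eta)$ such that, for large $k$, at most $L(\eta)$ blocks fail to be $\eta$-regular.

Let $\rho=\eta/(4\Omega)$ and let $s$ be a multiple of $4$ that is large in terms of $\eta$. Suppose that the condition for $P^+$, say, fails on a set $U$ of $s$ blocks. By averaging there is a set $U'$ of $s$ other blocks such that all but weight $o(1)$ of $P^+$ lies in $B(T_j)$ for every $j\in U'$. Apply Lemma~\ref{lem:alt} with parameter $\rho$ to the projection of $P^+$ to $U\cup U'$, and call the resulting half-sets $T_j'$. By~\eqref{eq:fibre}, apart from weight $\Omega/s$, every member of $P^+$ misses at most $2\rho s$ of the boxes $B(T'_j)$, or at most $2\rho s$ of the boxes $B(\overline{T'_j})$.

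After complementing all $T'_j$ if necessary, there are $s/2$ blocks $j\in U'$ with $w(T_j\cap\overline{T'_j})\le1/2$. For them $B(T_j)\cap B(\overline{T'_j})$ has weight at most $1/16$. Apart from weight $o(1)$, the members of the second kind lie in at least $s/4$ of these $s/2$ intersections. So their weight is at most $\Omega\,2^{s/2}16^{-s/4}+o(1)$. Consequently the average over $j\in U$ of $w(\{x\in P^+\colon x_j\notin B(T'_j)\})$ is at most
\[
 2\rho\Omega+\Omega/s+\Omega\,2^{-s/2}+o(1)<\eta.
\]
This contradicts the choice of $U$, so $L(\eta)=2s$ suffices.

\subsection*{Step 2: Choice of the window}
Take $m$ from Lemma~\ref{lem:del} for $\eps$, and put
\[
 \eta_0=\eps/m,\qquad\eta_1=\eps/(2L(\eta_0)+2).
\]
Start with the blocks that are not $\eta_0$-regular and with the interval of leftover coordinates. Extend each of these intervals in both directions, until it includes a further block that is $\eta_1$-regular or reaches an end of $[k]$. Let $E$ be the union of the extended intervals. By Step~1, $|E|$ is bounded in terms of $\eps$. Every coordinate of $E$ with a neighbour in $[k]\setminus E$ lies in one of at most $2L(\eta_0)+2$ \emph{boundary blocks}, which are $\eta_1$-regular.

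For each $\alpha$, apply Lemma~\ref{lem:del} to the projection of $P^\alpha$ to the blocks outside $E$. The corresponding deletion from $P^\alpha$ costs weight at most $\Omega\eps$. The at most $m$ blocks that the lemma leaves are $\eta_0$-regular. At a further cost of $2\eps$, we confine each of them, and each boundary block, to a single box $B(T)$. In the resulting subset of $P^\alpha$, all fibres over $E$ have weight at most $1+\eps$.

Let $W^\alpha$ consist of those $y\in C^E$ whose fibre has weight at least $1/k$. Partition $W^\alpha$ into \emph{classes} according to the vector of signs, and delete the classes of weight less than $\xi=\eps2^{-|E|}$. For large $k$ we then have
\begin{equation}\label{eq:phase}
 w(P^\alpha)\le(1+\eps)w(W^\alpha)+(\Omega+5)\eps.
\end{equation}
As $\eps$ is arbitrary, this gives the required estimate for $w(P)$.

Since $|E|$ is bounded, there is an interval $G$ of linearly many blocks that avoids $E$. Let $g$ be one of its coordinates. No coordinate of a boundary block is wide, so (W0) holds.

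\subsection*{Step 3: Verification of (W1) and (W2)}
Associate with $u\in E$ the index $i(u)=u$ if $u<g$, and $i(u)=u+1$ if $u>g$. For $y\in W^\alpha$ let $P(y)=\{x\in P^\alpha\colon x_E=y\}$. If $(u,y)$ and $(v,z)$ are adjacent, then~\eqref{eq:clique} holds between the indices $i(u)$ and $i(v)$, for any rows from $P(y)$ and $P(z)$.

A uniform element of $P(y)$ fits $(T_j)$ or $(\overline{T_j})$, according to the phase of $y$, with error terms independent of $y$. Fix a family $\cM$ of linearly many disjoint pairs of blocks in $G$. By Lemma~\ref{lem:cover}, on all but a proportion $o(1)$ of these pairs, $P(y)$ covers all but weight $o(1)$ of the corresponding box.

Suppose that (W1) fails for $(u,y)$ and $(v,z)$. For $\tau=\pm1$ let $D_\tau$ be a class on which $(t_u,t_v)=\tau(\phi(y),\phi(z))$, and let $\phi_\tau$ be its phase. Choose independently a uniform pair $j_+<j_-$ from $\cM$ and uniform elements $y^\tau\in D_\tau$. Pick an index $i_\tau$ such that $i_\tau-1$ and $i_\tau$ lie in the block $j_\tau$, and the factor of $B(T_{j_\tau})$ at $i_\tau-1$ has sign $\tau\phi_\tau$. In the box of phase $\alpha$, the factors at $i_\tau-1$ and $i_\tau$ then have signs $\alpha\tau\phi_\tau$ and $-\alpha\tau\phi_\tau$. We look for a clique on $i(u),i(v),i_+,i_-$ with rows from $P(y),P(z),P(y^+),P(y^-)$.

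The row from $P(y)$ needs the colour $y_u^\tau$ at $i_\tau-1$ if $u<g$, and at $i_\tau$ if $u>g$. As $t_u(y^\tau)=\tau\phi(y)$, this colour has the sign of the relevant factor in both cases. Each class has weight at least $\xi$ inside a box of weight $1$. Hence $(y_u^+,y_u^-)$ has density at most $\xi^{-2}$ on the product of the two factors, and the row exists with probability $1-o(1)$. The same holds for the row from $P(z)$.

Finally, the row from $P(y^+)$ at $i_--1$ must agree with the row from $P(y^-)$ at $i_+$. Both factors have sign $-\phi_+\phi_-$, and a uniform colour of this sign is available to both rows with probability $1-o(1)$. So $P$ has a $4$-clique, a contradiction.

If (W2) fails for three members of phase $\alpha$, there are $\tau\in\{\pm1\}$ and a class $D_\tau$ on which the three labels equal $\tau\alpha$. Choose $y^\tau$ and $i_\tau$ as above. Each of the three rows needs one colour of $y^\tau$ at $i_\tau-1$ or at $i_\tau$. This colour has the correct sign and density at most $\xi^{-1}$. With any row from $P(y^\tau)$ at $i_\tau$ we again obtain a $4$-clique.
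\end{proof}

\section{The weight lemma}\label{sec:weight}

Fix a window. We bound first the product of $w(W^+)$ and $w(W^-)$, and then each of these numbers separately. We repeatedly use that a set of colours of weight greater than $1$ contains both signs.

\begin{lemma}\label{lem:product}
We have $w(W^+)w(W^-)\le4$. If both sides contain wide coordinates, then $w(W^+)w(W^-)\le1$.
\end{lemma}

\begin{proof}
Put $\beta(u)=w(A_u^+)w(A_u^-)$. Then $w(W^+)w(W^-)\le\prod_u\beta(u)$. We always have $\beta(u)\le4$, and $\beta(u)\le1$ if $u$ is not wide.

Let $u\ne v$ be wide, where $u$ is further from $g$ if they are on the same side. Neither $t_u$ nor $t_v$ is constant, so $(t_u,t_v)$ takes both values $\pm(1,1)$ or both values $\pm(1,-1)$. Write $v^*=c(u,v)$, which lies in $E$ by (W0). By (W1), we have $A_u^\alpha\cap A_{v^*}^\alpha=\varnothing$ for both $\alpha$ in the first case, and $A_u^\alpha\cap A_{v^*}^{-\alpha}=\varnothing$ for both $\alpha$ in the second case. Either way,
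\[
 \beta(u)\beta(v^*)\le1.
\]
Apply this to consecutive wide coordinates $u,v$ of one side. Either $v^\circ=u$ and $\beta(u)\le1$, or $\beta(u)$ is cancelled by the coordinate $v^\circ$, which lies strictly between $u$ and $v$. Only the innermost wide coordinate of each side remains. If there are two of these, they cancel each other.
\end{proof}

From now on we study $W^+$, and everything applies to $W^-$ in the same way. We write $A_u=A_u^+$ and regard the labels as functions on $W^+$, which we may assume to be nonempty.

\subsection{Labels}
Two functions with values in $\{\pm1\}$ are \emph{exclusive} if they jointly omit $(1,1)$ or $(-1,-1)$. Three such functions form a \emph{split triple} if they are pairwise exclusive and nowhere all equal. By (W1) and (W2), the labels belonging to three pairwise adjacent members of $E\times W^+$ form a split triple.

\begin{lemma}\label{lem:labels}
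There are no functions $a_1,a_2,a_3,b_1,\dots,b_4$ with values in $\{\pm1\}$ such that the $a_i$ are nonconstant and $(a_i,b_i,b_j)$ is split whenever $1\le i<j\le4$.
\end{lemma}

\begin{proof}
Consider first a split triple of nonconstant functions $a,b,c$. If $(a,b)$ omits $(1,1)$ and $(b,c)$ omits $(-1,-1)$, then $a=1$ implies $c=1$, so $a$ and $c$ are not exclusive. Hence all three pairs omit $(\sigma,\sigma)$ for the same $\sigma$, and at every point exactly one of $a,b,c$ equals $\sigma$.

Now suppose that the seven functions exist. No two of the $b_i$ are the same constant, so at least two of them are nonconstant. Let $b_i,b_j$, with $i<j$, be the first two of these. By symmetry, exactly one of $a_i,b_i,b_j$ equals $1$ at every point. A third nonconstant function $b_l$ would satisfy the same relation with $a_i$ and $b_i$. It would thus equal $b_j$, although $b_j$ and $b_l$ are exclusive. So the other two functions are constant, and one of them, say $b_l$, equals $-1$.

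If $l>i$, then $a_i=b_i=b_l$ at a point where $b_j=1$. If $l<i$, then $b_i=b_j=1$ at a point where $a_l=-1$. Both conclusions are impossible.
\end{proof}

\subsection{Extension sets}
Order $E$ by listing first one side and then the other, each from the outside towards $g$. There are two such orders; fix one for the moment. A \emph{family} is a subset $V$ of the projection of $W^+$ to an initial segment of $E$. If $x$ is a proper prefix of a member of $V$ and $u$ is the next coordinate, then
\[
 N(x)=\{y_u\colon y\in V\text{ extends }x\}
\]
is an \emph{extension set of $V$ at $u$}. A set $N\subseteq C$ is \emph{big} if $w(N)>1$. To such a set we assign the rectangle
\[
 \cR(N)=N\times[0,1-1/w(N)]\subseteq C\times[0,1/2].
\]
Let $\mu$ be the product of $w$ and Lebesgue measure. Then $\mu(\cR(N))=w(N)-1$, and the whole space $C\times[0,1/2]$ has measure $1$.

For a wide coordinate $u$, call $M\subseteq C$ \emph{independent at $u$} if no $y\in W^+$ has both $y_u\in M$ and $y_{u'}\in M$. Let $\cK_u$ be the union of the rectangles of all big sets that are independent at $u$. For a coordinate $u$ of a family $V$, let $\Sigma_u(V)$ be the union of the rectangles of the big extension sets of $V$ at $u$, with $\cK_u$ removed unless $u$ is the last coordinate of $V$. In particular $\Sigma_u(V)$ is empty if $u$ is not wide. The \emph{mass} of $V$ is
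\[
 m(V)=\sum_u\mu(\Sigma_u(V)).
\]

\begin{lemma}\label{lem:mass}
For every family $V$, each point lies in $\Sigma_u(V)$ for at most three coordinates $u$ of each side. Moreover, $m(W^+)\le4$ for at least one of the two orders.
\end{lemma}

\begin{proof}
Let $u$ be wide, and let $M$ be a big extension set at a later coordinate $v$, for any family and either order. Put $\lambda=v'$ if $u$ and $v$ are on the same side, and $\lambda=v$ otherwise. We claim that
\begin{equation}\label{eq:split}
 \cR(M)\not\subseteq\cK_u\quad\Longrightarrow\quad(t_u,t_{u'},t_\lambda)\text{ is split.}
\end{equation}
Indeed, $M$ is not independent at $u$, so some $z\in W^+$ has $z_u,z_{u'}\in M$. There are $y,\tilde y\in W^+$ that agree before $v$ and satisfy $y_v=z_u$ and $\tilde y_v=z_{u'}$. In particular $y_u=\tilde y_u$. These three equations say that $(u,y)$, $(u',\tilde y)$, and $(\lambda,z)$ are pairwise adjacent, which proves~\eqref{eq:split}.

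Suppose that a point lies in $\Sigma_{u_i}(V)$ for four coordinates $u_1,\dots,u_4$ of one side, listed in order. By~\eqref{eq:split}, the functions $a_i=t_{u_i}$ and $b_i=t_{u_i'}$ contradict Lemma~\ref{lem:labels}. This proves the first assertion.

Now fix a point. Let $l_1$ and $r_1$ be the numbers of left and right coordinates $u$ for which it lies in $\Sigma_u(W^+)$ when the left side comes first. Define $l_2$ and $r_2$ likewise for the other order. If $r_1>0$, then the point lies in the rectangle of a big extension set, for the first order, at some right coordinate $v$. The sets $\cK_u$ do not depend on the order. So the preceding argument with $b_4=t_v$ shows that $l_1,l_2\le2$. Symmetrically, $l_2>0$ implies $r_1,r_2\le2$. In all cases $l_1+r_1+l_2+r_2\le8$. Integrating over the point shows that the two masses add up to at most $8$.
\end{proof}

Put $\ell=4-2\sqrt3$ and $\zeta=e^\ell$, and define
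\[
 \Phi(m)=\begin{cases}e^m&\text{if }0\le m\le\ell,\\
 \zeta(1+m-\ell)&\text{if }m\ge\ell.\end{cases}
\]
This function is increasing and convex, and $\Phi'=\min(\Phi,\zeta)$. Furthermore,
\begin{equation}\label{eq:Phi}
 (1-c)\Phi(3c)\le\zeta\qquad\text{for }0\le c\le1.
\end{equation}
This is clear if $3c\le\ell$, and otherwise it follows from $(1-c)(1+3c-\ell)\le(4-\ell)^2/12=1$.

\begin{lemma}\label{lem:Phi}
Every family $V$ satisfies $w(V)\le\Phi(m(V))$.
\end{lemma}

\begin{proof}
We use induction on the number of coordinates of $V$. The assertion is trivial if there are none, or if $V$ is empty. Let $Z_u$ be the family of those prefixes of $V$ that end just before $u$ and have a big extension set. We first show that
\begin{equation}\label{eq:Z}
 w(Z_u)\le\zeta.
\end{equation}
If $Z_u$ itself has no big extension set, then $w(Z_u)\le1$. Otherwise let $v$ be any coordinate at which it has one. Both signs occur at $v$ in $Z_u$, and each member of $Z_u$ extends to both signs at $u$. So $t_v$ and $t_u$ are not exclusive, and (W0) and (W1) give $A_v\cap A_{c(v,u)}=\varnothing$. As $A_v$ and $A_u$ are both big, $v$ must be on the same side as $u$, and $A_v\cap A_{u^\circ}=\varnothing$.

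Write $w(A_{u^\circ})=1-c$, so that $0<c<1$. The last coordinate of $Z_u$ is $u^\circ$; let $Z'$ be the family obtained by deleting it. All nonempty sets $\Sigma_v(Z')$ belong to one side. They lie in the rectangle $\cR(C\setminus A_{u^\circ})$, which has measure $c$. Thus $m(Z')\le3c$ by Lemma~\ref{lem:mass}. The induction hypothesis and~\eqref{eq:Phi} yield
\[
 w(Z_u)\le(1-c)w(Z')\le(1-c)\Phi(3c)\le\zeta,
\]
as claimed.

For a proper prefix $x$ put $\nu(x)=\min(1,w(N(x)))$, and for $x\in V$ put $\nu(x)=1$. Let $s_i$ be the sum of $w(\{x\})\nu(x)$ over the prefixes of length $i$. Then $s_0\le1$, and the last of these sums is $w(V)$. Let $u$ be the $(i+1)$-st coordinate. Passing from $s_i$ to $s_{i+1}$ replaces $\nu(x)$ by
\[
 b(x)=\sum_{p\in N(x)}w(\{p\})\,\nu(xp).
\]
If $N(x)$ is not big, then $b(x)\le\nu(x)$. If $N(x)$ is big, we claim that
\begin{equation}\label{eq:b}
 b(x)\le1+\mu(\Sigma_u(V)).
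\end{equation}
This is immediate if $u$ is the last coordinate of $V$. Otherwise the next coordinate is $u'$. Let $\kappa(p)$ be the height of $\cK_u$ above the colour $p$, which is zero if there is no point above $p$. If $p$ lies in a big set $M$ that is independent at $u$, then $N(xp)$ avoids $M$. Hence $\nu(xp)\le2-w(M)\le1/w(M)$. It follows that $\nu(xp)\le1-\kappa(p)$, and so
\[
 b(x)\le1+\sum_{p\in N(x)}w(\{p\})\Bigl(1-\frac1{w(N(x))}-\kappa(p)\Bigr)
 \le1+\mu\bigl(\cR(N(x))\setminus\cK_u\bigr).
\]
This proves~\eqref{eq:b}.

The members of $Z_u$ have $\nu(x)=1$, so $w(Z_u)\le s_i$. Together with~\eqref{eq:Z} and~\eqref{eq:b} we get
\[
 s_{i+1}\le s_i+\mu(\Sigma_u(V))\min(s_i,\zeta).
\]
Since $\Phi$ is convex and $\Phi'=\min(\Phi,\zeta)$, induction on $i$ shows that $s_i\le\Phi(m_i)$, where $m_i$ is the sum of $\mu(\Sigma_v(V))$ over the first $i$ coordinates $v$. The last instance is the assertion.
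\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
If two numbers in $[0,b]$ have product at most $a$, then their sum is at most $b+a/b$.

Suppose first that at most one side contains wide coordinates. By Lemmas~\ref{lem:mass} and~\ref{lem:Phi}, both $w(W^+)$ and $w(W^-)$ are at most $\Phi(3)<6$. By Lemma~\ref{lem:product} their sum is at most $6+4/6<7$.

If both sides contain wide coordinates, then both weights are at most
\[
 \Phi(4)=(1+2\sqrt3)\,e^{4-2\sqrt3}<7.63,
\]
and their product is at most $1$. So their sum is at most $7.63+1/7.63<7.77$.
\end{proof}

This completes the proofs of Proposition~\ref{prop:main} and Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conc}

\subsection{The exact constant}
The bound $4$ in Lemma~\ref{lem:product} is attained by the palette~\eqref{eq:example}, whose two phases have weight $2$ each. The loss in Theorem~\ref{thm:main} thus comes entirely from palettes whose phases have different weights. Call a palette \emph{equidistributed} if, in each coordinate, all colours occur equally often. The palette~\eqref{eq:example} has this property, and it is asymptotically optimal among such palettes.

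\begin{prop}\label{prop:even}
The supremum of the densities of equidistributed palettes $P$ for which $F_4^{(k)}$ is not $P$-colourable is $(1+o(1))2^{2-k}$.
\end{prop}

\begin{proof}
Use the notation of Section~\ref{sec:win}. By averaging there is a block $j$ such that all but weight $o(1)$ of $P^+$ has $x_{j,1}\in T_j$, and all but weight $o(1)$ of $P^-$ has $x_{j,1}\notin T_j$. So $w(P^\pm)=w(P)/2+o(1)$. By~\eqref{eq:phase} and Lemma~\ref{lem:product} we have $w(P^+)w(P^-)\le4+o(1)$, whence $w(P)\le4+o(1)$.
\end{proof}

By the window lemma, replacing $7.77$ by $4$ in Theorem~\ref{thm:weight} would give the same asymptotic formula for $\pi_{k-2}(F_4^{(k)})$. We do not know whether this is possible.

\subsection{Five edges}
The order of magnitude $2^{-k}$ does not persist beyond four edges.

\begin{fact}\label{fact:five}
For $k\ge4$ we have $\pi_{k-2}(F_5^{(k)})\ge(\lceil k/2\rceil+1)2^{-k}$.
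\end{fact}

\begin{proof}
Let $P\subseteq\{0,1\}^k$ consist of one alternating sequence and of all sequences obtained from it by changing one odd coordinate. If $i_s\equiv i_t\pmod2$, then~\eqref{eq:clique} compares an odd coordinate with an even one, so the odd one must have been changed. A $5$-clique would contain three indices of the same parity. If they are odd, the row of the last one needs two changes. If they are even, the row of the first one does. So $P$ has no $5$-clique, and Theorem~\ref{thm:pal} applies.
\end{proof}

Consequently, for fixed $r\ge3$, the bound~\eqref{eq:lower} has the correct order of magnitude as $k\to\infty$ if and only if $r\le4$.

\end{document}
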